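\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\ba}{\mathbf a}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}

\title[On Dominating Pairs in Majority Tournaments]{On the Size of Dominating Pairs\\ in Majority Tournaments with Many Alternatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that $2k-1$ voters rank $n$ alternatives. One can always find two sets of linear size such that every member of the first defeats every member of the second by majority. Write $n/b_k$ for the size that can be guaranteed as $n\to\infty$, and $n/d_k$ for the corresponding size when a single majority of voters must rank the whole first set above the whole second set. Shapira and Yuster proved that $\Omega(k)\le b_k\le d_k\le\binom{2k}{k}$ and that $b_2=d_2$. They asked whether $b_k=d_k$ for larger $k$.

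First, we show that $b_k$ grows exponentially, with $2^k\le b_k\le(\frac32+\sqrt2+o(1))^k$. Next, we show that $d_k\ge(8/e-o(1))^k$. Since $\frac32+\sqrt2<8/e$, the ratio $d_k/b_k$ is exponentially large, which answers their question in the negative. Finally, we determine exactly the analogous constant for two sets that are separated by every voter.
\end{abstract}

\maketitle

\section{Introduction.}
Pairwise majority voting can produce any pattern of outcomes: McGarvey~\cite{McG} showed that every tournament is the majority relation of some electorate. Fixing the number of voters forces more structure. Let $m=2k-1$ voters each rank $n$ alternatives, and call the $m$ rankings a \emph{profile}. Its \emph{$k$-majority tournament} has the arc $u\to v$ when at least $k$ voters rank $u$ before $v$. Such tournaments have bounded domination number~\cite{ABKKW,AY} and contain transitive subtournaments of polynomial size~\cite{MSW,SY}.

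This paper concerns two groups of alternatives, one of which is collectively preferred to the other. There are several ways to make this precise.

\begin{definition}
Let $A$ and $B$ be disjoint sets of alternatives. The pair $(A,B)$ is \emph{dominating} if $u\to v$ for all $u\in A$ and $v\in B$.
\end{definition}

\begin{definition}
A voter \emph{separates $A$ from $B$} if that voter ranks all of $A$ before all of $B$. The pair $(A,B)$ is \emph{majority separated} if at least $k$ voters separate $A$ from $B$. It is \emph{consistent} if every voter separates $A$ from $B$ or $B$ from $A$.
\end{definition}

A consistent pair is majority separated in one of its two directions, and a majority separated pair is dominating. In a dominating pair, however, different comparisons may be won by different majorities.

\subsection{A Worst-Case Problem}
Let $b_k(n)$ be the largest $t$ such that every profile on $n$ alternatives has a dominating pair with $|A|=|B|=t$. Define $d_k(n)$ and $d_k^*(n)$ in the same way for majority separated pairs and consistent pairs. Shapira and Yuster~\cite{SY} introduced these functions and the limits
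\[
b_k=\lim_{n\to\infty}\frac n{b_k(n)},\qquad
d_k=\lim_{n\to\infty}\frac n{d_k(n)},\qquad
d_k^*=\lim_{n\to\infty}\frac n{d_k^*(n)}.
\]
They showed that the limits exist and satisfy
\begin{equation}\label{eq:SY}
\Omega(k)\le b_k\le\binom{2k}k,\qquad
\frac{2^k}e\le d_k\le\binom{2k}k,\qquad
\frac{2^{2k-1}}e\le d_k^*\le2^{2k-1}.
\end{equation}
They also proved that $b_2=d_2=6$, so for three voters it does not help in the worst case to let the majority vary. They asked whether this persists for larger $k$, and suspected that it does not. We study the following question.
\begin{center}
\emph{How quickly does $b_k$ grow, and is it smaller than $d_k$?}
\end{center}

The bounds~\eqref{eq:SY} leave room for anything from linear to exponential growth of $b_k$. They cannot distinguish $b_k$ from $d_k$, since the upper bound on $b_k$ is obtained by finding a majority separated pair. That bound is also the main step in the proof in~\cite{SY} that $k$-majority tournaments have transitive subtournaments of size $n^{\Omega(1/k)}$.

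Domination between large sets is better understood when the rankings are independent and uniform. Berchenko and Liu~\cite{BL} determined the exponential rate of the probability that a set of linear size dominates its complement. They represent alternatives by points of $[0,1]^m$ and use two regions defined by counting the coordinates below, or above, a common threshold. These regions are optimal for Lebesgue measure by an isoperimetric theorem of Harper~\cite{Har}. An arbitrary profile corresponds to an arbitrary measure on the cube, for which a fixed threshold may be useless.

\subsection{Main Results}
We first improve the base $4$ in the upper bound on $b_k$.

\begin{theorem}\label{thm:upper}
For every $\varepsilon>0$ there is $k_0$ such that, for all $k\ge k_0$ and all $n$,
\[
b_k(n)\ge\frac{n}{(\frac32+\sqrt2+\varepsilon)^k}-1.
\]
\end{theorem}

The proof uses counting regions of the kind in~\cite{BL}, but with a separate threshold for each voter. The thresholds are drawn at random from the gaps between two random alternatives. The next theorem shows that an exponential loss cannot be avoided.

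\begin{theorem}\label{thm:lower}
For every $k\ge2$,
\[
b_k(n)\le\frac n{2^k}+O_k\bigl(n^{1-1/k}\bigr).
\]
In particular, $b_k\ge2^k$.
\end{theorem}

For majority separated pairs, define
\begin{equation}\label{eq:lambda}
\lambda_k=\Bigl(\frac2{k+1}\Bigr)^k\frac{(2k-1)!}{(k-1)!}.
\end{equation}
By Stirling's formula, $\lambda_k\sim(8/e)^k/(e\sqrt2)$ as $k\to\infty$.

\begin{theorem}\label{thm:d}
For every $k\ge2$, we have $d_k(n)\le n/\lambda_k+O_k(1)$. In particular, $d_k\ge\lambda_k$.
\end{theorem}

Since $\frac32+\sqrt2=2.9142\ldots$ and $8/e=2.9430\ldots$, Theorems~\ref{thm:upper} and~\ref{thm:d} together confirm the suspicion of Shapira and Yuster.

\begin{theorem}\label{thm:separation}
For all sufficiently large $k$, we have $d_k\ge1.009^k\,b_k$. In particular, $b_k\ne d_k$.
\end{theorem}

We also close the gap in the last estimate of~\eqref{eq:SY}.

\begin{theorem}\label{thm:consistent}
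For every $k\ge2$, we have $d_k^*=2^{2k-1}$.
\end{theorem}

We do not determine the exact exponential bases of $b_k$ and $d_k$, or the first $k$ at which the two constants differ.

Section~\ref{sec:analytic} proves Theorem~\ref{thm:upper}. Section~\ref{sec:combinatorial} gives the constructions for Theorems~\ref{thm:lower}, \ref{thm:d} and~\ref{thm:consistent}. The proofs of the technical lemmas are collected in Section~\ref{sec:lemmas}.

\subsection{Notation}
Throughout, $m=2k-1$ and $[q]=\{1,\dots,q\}$. Vectors are bold and events are calligraphic. Subscripts on $O$ list the parameters on which the implied constant may depend.

A \emph{score measure} is a Borel probability measure $\mu$ on $(0,1)^m$ whose one-dimensional marginals have no atoms. For $\bx,\by\in(0,1)^m$, put
\[
W(\bx,\by)=|\{j\in[m]:x_j<y_j\}|.
\]
A region $U$ \emph{dominates} a region $V$ if $W(\bx,\by)\ge k$ for all $\bx\in U$ and $\by\in V$.

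We often regard $[0,1)$ as a circle. For distinct $x,y\in(0,1)$, the \emph{arc from $x$ to $y$} is $(x,y)$ if $x<y$, and $(x,1)\cup[0,y)$ if $x>y$. Its length is
\[
\ell(x,y)=y-x+\mathbf 1_{\{x>y\}}.
\]

\section{An Analytic Bound}\label{sec:analytic}
In this section we prove Theorem~\ref{thm:upper}. Set
\begin{equation}\label{eq:constants}
\beta=\frac1{\sqrt2},\qquad
\alpha=\frac\beta{1+\beta},\qquad
\gamma=\ln(1+\beta).
\end{equation}
Then $e^{2\gamma}=\frac32+\sqrt2$, and
\begin{equation}\label{eq:numerical}
\ln\beta+\frac1\beta=1.0676\ldots<1.069<2\gamma.
\end{equation}
The theorem follows from a statement about score measures.

\begin{proposition}\label{prop:measure}
For every $\varepsilon\in(0,1)$ there is $k_0$ with the following property. If $k\ge k_0$ and $\mu$ is a score measure, then there are Borel sets $U,V$ such that $U$ dominates $V$ and
\[
\min\{\mu(U),\mu(V)\}\ge e^{-(\gamma+2\varepsilon)m}.
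\]
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:upper}}
Given a profile, let $r_j(u)\in[n]$ be the position of $u$ in the ranking of voter $j$. Associate with $u$ the cube
\[
C_u=\prod_{j=1}^m\Bigl(\frac{r_j(u)-1}n,\frac{r_j(u)}n\Bigr).
\]
Let $\mu$ be the average of the uniform probability measures on these $n$ cubes. Its marginals are uniform, so it is a score measure.

Take $U,V$ from Proposition~\ref{prop:measure}. Let $A$ and $B$ be the sets of alternatives whose cubes meet $U$ and $V$, respectively. Then $|A|\ge n\mu(U)$ and $|B|\ge n\mu(V)$. Points in different cubes compare in each coordinate as the corresponding alternatives do. Hence $u\to v$ for all distinct $u\in A$ and $v\in B$.

Two alternatives in $A\cap B$ would defeat each other, so $|A\cap B|\le1$. Thus $(A\setminus B,B)$ is a dominating pair, and
\[
b_k(n)\ge ne^{-(\gamma+2\varepsilon)m}-1
\ge n\Bigl(\bigl(\tfrac32+\sqrt2\bigr)e^{4\varepsilon}\Bigr)^{-k}-1.
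\]
As $\varepsilon$ is arbitrary, this proves Theorem~\ref{thm:upper}.

\subsection{Proof of Proposition~\ref{prop:measure}}
For a vector of thresholds $\ba\in[0,1)^m$, define
\[
f_\ba(\bx)=|\{j:x_j<a_j\}|,\qquad g_\ba(\by)=|\{j:y_j>a_j\}|.
\]
Their level sets through $\bx$ and $\by$ are
\[
U(\ba,\bx)=\{\bx':f_\ba(\bx')=f_\ba(\bx)\},\qquad
V(\ba,\by)=\{\by':g_\ba(\by')=g_\ba(\by)\}.
\]
Write $F(\ba,\bx)$ and $G(\ba,\by)$ for the $\mu$-measures of these two sets. The first lemma turns a single majority comparison into a dominating pair of regions.

\begin{lemma}\label{lem:arc}
Suppose that $W(\bx,\by)\ge k$ and that, for every $j$, we have $x_j\ne y_j$ and $a_j$ lies in the arc from $x_j$ to $y_j$. Then $U(\ba,\bx)$ dominates $V(\ba,\by)$.
\end{lemma}

The second lemma says that a random point rarely lies in a small level set, provided that the thresholds do not depend on that point.

\begin{lemma}\label{lem:level}
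Let $\bX,\bY$ be independent with law $\mu$. For fixed $\ba,\ba'\in[0,1)^m$ and $\delta>0$,
\begin{align*}
\max\bigl\{\P(F(\ba,\bX)<\delta),\ \P(G(\ba,\bY)<\delta)\bigr\}&\le(m+1)\delta,\\
\P\bigl(F(\ba,\bX)G(\ba',\bY)<\delta\bigr)&\le(m+1)^2\delta.
\end{align*}
\end{lemma}

Our thresholds will depend on $\bX$ and $\bY$, and the cost of this dependence is governed by the product of the arc lengths. When the marginals of $\mu$ are uniform, each length $\ell(X_j,Y_j)$ is uniform, so its logarithm has mean $-1$. However, we must condition on $W(\bX,\bY)\ge k$, and this could make the arcs shorter. The third lemma removes that effect by a change of coordinates.

\begin{lemma}\label{lem:wringing}
For every $\varepsilon\in(0,1)$ there are $\kappa>0$ and $k_1$ with the following property. Let $k\ge k_1$, and let $\bX,\bY$ be independent samples from a score measure. Then there are increasing homeomorphisms $\Phi_1,\dots,\Phi_m$ of $[0,1]$ such that the lengths $D_j=\ell(\Phi_j(X_j),\Phi_j(Y_j))$ satisfy, with probability at least $\kappa$,
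\begin{equation}\label{eq:good}
W(\bX,\bY)\ge k,\qquad
\sum_{j=1}^m\ln\frac1{D_j}\le(1+\varepsilon)m,\qquad
\min_{j\in[m]}D_j\ge m^{-3}.
\end{equation}
\end{lemma}

These lemmas are proved in Section~\ref{sec:lemmas}. Applying $\Phi_j$ to coordinate $j$ preserves $W$ and carries score measures to score measures. We may therefore assume that every $\Phi_j$ is the identity. Put
\[
\theta=e^{-(\gamma+2\varepsilon)m}.
\]
In the rest of this proof, $o(1)$ refers to $m\to\infty$ with $\varepsilon$ fixed, uniformly in $\mu$.

Let $\Q$ denote the law of the following experiment. Draw $(\bX,\bY)$ from $\mu\times\mu$ conditioned on~\eqref{eq:good}. This distribution has density at most $1/\kappa$ with respect to $\mu\times\mu$. Independently, draw $T_1,\dots,T_m,T_1',\dots,T_m'$ independently with density $\beta t^{\beta-1}$ on $(0,1)$. Define, modulo $1$,
\[
P_j=Y_j-T_jD_j,\qquad P_j'=X_j+T_j'D_j.
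\]
Both points lie in the arc from $X_j$ to $Y_j$. Since $\beta<1$, the point $P_j$ is biased towards $Y_j$ and the point $P_j'$ towards $X_j$. Given $(\bX,\bY)$, these $2m$ points are independent, and their densities at the sampled values are
\begin{equation}\label{eq:densities}
\frac{\beta T_j^{\beta-1}}{D_j}
\qquad\text{and}\qquad
\frac{\beta(T_j')^{\beta-1}}{D_j}.
\end{equation}
We pass from the first family of thresholds to the second, one voter at a time. For $0\le i\le m$, let
\[
\ba^{i}=(P_1',\dots,P_i',P_{i+1},\dots,P_m),\qquad
F_i=F(\ba^i,\bX),\qquad G_i=G(\ba^i,\bY).
\]
By Lemma~\ref{lem:arc}, it suffices to show that with positive probability some $i$ has $F_i\ge\theta$ and $G_i\ge\theta$.

Let $\mathcal T$ be the event that $T_j'\ge m^{-3}$ for all $j$ and that
\[
\Bigl|\sum_{j\le i}\ln\frac1{T_j'}+\sum_{j>i}\ln\frac1{T_j}-\frac m\beta\Bigr|\le\varepsilon m
\qquad(0\le i\le m).
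\]
The first condition fails with probability at most $m^{1-3\beta}=o(1)$. For each $i$, the second concerns a sum of $m$ independent exponential variables of mean $1/\beta$, so it fails with probability exponentially small in $m$ by Chernoff's bound. Hence
\begin{equation}\label{eq:typical}
\Q(\mathcal T)=1-o(1).
\end{equation}
We now make two changes of measure. Both use the following fact: if a random vector has density $\Lambda$ with respect to a reference law, then for any event $\mathcal A$ concerning that vector, the probability of $\mathcal A\cap\{\Lambda\le K\}$ is at most $K$ times the reference probability of $\mathcal A$.

\medskip\noindent\emph{The two ends of the sequence.}
Consider the vector $(\bX,\bY,\ba^0)$. Under the reference law, let $\bX,\bY$ be independent with law $\mu$, and let $a_j^0=Y_j-Z_j$ modulo $1$. Here the $Z_j$ have density $\alpha z^{\alpha-1}$ on $(0,1)$ and are independent of each other and of $(\bX,\bY)$. By~\eqref{eq:densities}, the density of the actual law with respect to the reference law satisfies
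\[
\Lambda\le\frac1\kappa\prod_{j=1}^m\frac{\beta T_j^{\beta-1}/D_j}{\alpha(T_jD_j)^{\alpha-1}}
=\frac1\kappa\prod_{j=1}^m(1+\beta)\,T_j^{\beta-\alpha}D_j^{-\alpha}.
\]
The choice of $\alpha$ in~\eqref{eq:constants} gives $(\beta-\alpha)/\beta=\alpha$. Thus, on $\mathcal T$, we obtain from~\eqref{eq:good} that
\[
\frac{\ln(\kappa\Lambda)}m
\le\gamma-(\beta-\alpha)\Bigl(\frac1\beta-\varepsilon\Bigr)+\alpha(1+\varepsilon)
=\gamma+\beta\varepsilon\le\gamma+\varepsilon.
\]
Under the reference law, $\ba^0$ is independent of $\bX$. Lemma~\ref{lem:level} therefore yields
\begin{equation}\label{eq:first-end}
\Q(\mathcal T\cap\{F_0<\theta\})
\le\frac{e^{(\gamma+\varepsilon)m}}\kappa\,(m+1)\theta
=\frac{m+1}\kappa\,e^{-\varepsilon m}.
\end{equation}
For $(\bX,\bY,\ba^m)$, use instead the reference law with $a_j^m=X_j+Z_j$ modulo $1$. The same computation applies with $T_j'$ in place of $T_j$, and now $\ba^m$ is independent of $\bY$. Hence
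\begin{equation}\label{eq:second-end}
\Q(\mathcal T\cap\{G_m<\theta\})\le\frac{m+1}\kappa\,e^{-\varepsilon m}.
\end{equation}

\medskip\noindent\emph{Consecutive terms.}
Fix $i\in[m]$ and consider the vector $(\bX,\bY,\ba^{i-1},P_i')$, which also determines $\ba^i$. Under the reference law, let $\bX,\bY$ be independent with law $\mu$, and let the $m+1$ thresholds be uniform on $[0,1)$ and independent of each other and of $(\bX,\bY)$.

The density $\Lambda$ is now at most $1/\kappa$ times a product of $m+1$ factors from~\eqref{eq:densities}. On $\mathcal T$, the factor belonging to $P_i'$ is at most $m^6$, because $T_i'\ge m^{-3}$ and $D_i\ge m^{-3}$. Bounding the other $m$ factors by~\eqref{eq:good} and the definition of $\mathcal T$, we find
\begin{align*}
\frac{\ln(\kappa m^{-6}\Lambda)}m
&\le\ln\beta+(1-\beta)\Bigl(\frac1\beta+\varepsilon\Bigr)+1+\varepsilon\\
&\le\ln\beta+\frac1\beta+2\varepsilon\le2\gamma+2\varepsilon,
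\end{align*}
where the last step is~\eqref{eq:numerical}. The second part of Lemma~\ref{lem:level} gives
\begin{equation}\label{eq:consecutive}
\Q(\mathcal T\cap\{F_iG_{i-1}<\theta^2\})
\le\frac{m^6e^{(2\gamma+2\varepsilon)m}}\kappa\,(m+1)^2\theta^2
=\frac{m^6(m+1)^2}\kappa\,e^{-2\varepsilon m}.
\end{equation}

\medskip
By~\eqref{eq:typical}--\eqref{eq:consecutive} and the union bound, with probability $1-o(1)$ we have
\[
F_0\ge\theta,\qquad G_m\ge\theta,\qquad F_iG_{i-1}\ge\theta^2\quad(i\in[m]).
\]
Fix such an outcome, and let $i$ be the least index with $G_i\ge\theta$. If $i=0$, then $F_i\ge\theta$. If $i\ge1$, then $G_{i-1}<\theta$, so again $F_i\ge\theta^2/G_{i-1}>\theta$. The regions $U(\ba^i,\bX)$ and $V(\ba^i,\bY)$ therefore have all the required properties. This proves Proposition~\ref{prop:measure}.

\section{Combinatorial Bounds}\label{sec:combinatorial}
In this section we construct profiles without large pairs of each of the three kinds. We repeatedly use the following consequence of the AM--GM inequality: if $I,J\subseteq[q]$ have at most one common element, then
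\begin{equation}\label{eq:amgm}
|I||J|\le\Bigl(\frac{q+1}2\Bigr)^2.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:lower}}
We use pairs of voters whose opinions cancel on most comparisons, a device going back to McGarvey~\cite{McG}. Related grid constructions appear in~\cite{MSW,AY}.

Let $q=\lceil n^{1/k}\rceil$, and take any $n$ points of $[q]^k$ as the alternatives. The first voter uses the lexicographic order $\prec$. For each $i\in\{2,\dots,k\}$ there are two further voters. One ranks by increasing $i$th coordinate and the other by decreasing $i$th coordinate, and both break ties by the reverse of $\prec$. This gives $2k-1$ voters.

If $u\prec v$, then the number of voters who rank $u$ before $v$ is $1+|\{i\ge2:u_i\ne v_i\}|$. Consequently, for $u\prec v$,
\begin{equation}\label{eq:rule}
u\to v\quad\Longleftrightarrow\quad u_i\ne v_i\text{ for every }i\ge2.
\end{equation}
Let $(A,B)$ be a dominating pair of nonempty sets, and let $w$ be the last element of $A$ under $\prec$. Split $B$ into
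\[
B^-=\{v\in B:v\prec w\},\qquad B^+=\{v\in B:w\prec v\}.
\]
Each $v\in B^-$ loses to $w$, so by~\eqref{eq:rule} it agrees with $w$ in some coordinate $i\ge2$. Hence $|B^-|\le(k-1)q^{k-1}$.

All of $A$ precedes all of $B^+$ under $\prec$. Their projections to the first coordinate therefore share at most one value. By~\eqref{eq:rule}, their projections to any other coordinate are disjoint. Applying~\eqref{eq:amgm} in all $k$ coordinates gives $|A||B^+|\le((q+1)/2)^{2k}$. Thus
\[
\min\{|A|,|B|\}\le\Bigl(\frac{q+1}2\Bigr)^k+(k-1)q^{k-1}
=\frac n{2^k}+O_k\bigl(n^{1-1/k}\bigr),
\]
which proves Theorem~\ref{thm:lower}.

\subsection{Proof of Theorem~\ref{thm:d}}
The idea is to give every alternative the same set of scores, so that doing well with some voters makes it harder to do well with the others. Assign to each alternative $u$ a permutation $\pi_u$ of $[m]$, using each permutation at most $\lceil n/m!\rceil$ times. Voter $j$ ranks the alternatives by increasing $\pi_u(j)$, breaking ties arbitrarily.

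Suppose that distinct voters $j_1,\dots,j_k$ separate a nonempty set $A$ from a nonempty set $B$. Put $t_i=\max_{u\in A}\pi_u(j_i)$, and relabel these voters so that $t_1\le\dots\le t_k$. Then
\[
\pi_u(j_i)\le t_i\le\pi_v(j_i)\qquad(u\in A,\ v\in B,\ i\in[k]).
\]
Let $N_A$ count the permutations $\pi$ with $\pi(j_i)\le t_i$ for all $i$, and let $N_B$ count those with $\pi(j_i)\ge t_i$ for all $i$. For $N_A$, choose the values $\pi(j_i)$ in increasing order of $i$. For $N_B$, choose them in decreasing order of $i$. In both cases the remaining $m-k=k-1$ values are unrestricted, so
\[
N_A=(k-1)!\prod_{i=1}^k(t_i-i+1),\qquad
N_B=(k-1)!\prod_{i=1}^k\bigl(m-t_i+1-(k-i)\bigr).
\]
All factors are positive because $A$ and $B$ are nonempty. The two factors with index $i$ sum to $m-k+2=k+1$. The AM--GM inequality now gives
\[
\min\{N_A,N_B\}\le\sqrt{N_AN_B}\le(k-1)!\Bigl(\frac{k+1}2\Bigr)^k=\frac{m!}{\lambda_k},
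\]
with $\lambda_k$ as in~\eqref{eq:lambda}. Therefore
\[
\min\{|A|,|B|\}\le\Bigl\lceil\frac n{m!}\Bigr\rceil\frac{m!}{\lambda_k}=\frac n{\lambda_k}+O_k(1).
\]
This proves Theorem~\ref{thm:d}. Theorem~\ref{thm:separation} follows from Theorems~\ref{thm:upper} and~\ref{thm:d}, since $(8/e)/(\frac32+\sqrt2)=1.0098\ldots$.

\subsection{Proof of Theorem~\ref{thm:consistent}}
The upper bound $d_k^*\le2^m$ is part of~\eqref{eq:SY}. For the lower bound, let $q=\lceil n^{1/m}\rceil$ and take any $n$ points of $[q]^m$. Voter $j$ ranks them by increasing $j$th coordinate, breaking ties arbitrarily. If $(A,B)$ is consistent, then the projections of $A$ and $B$ to each coordinate share at most one value. By~\eqref{eq:amgm},
\[
\min\{|A|,|B|\}\le\Bigl(\frac{q+1}2\Bigr)^m=\frac n{2^m}+O_k\bigl(n^{1-1/m}\bigr).
\]
Hence $d_k^*\ge2^m$, as required.

\section{Proofs of Technical Lemmas}\label{sec:lemmas}

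\subsection{Proofs of Lemmas~\ref{lem:arc} and~\ref{lem:level}}

\begin{proof}[Proof of Lemma~\ref{lem:arc}]
If $x_j<y_j$, then $x_j<a_j<y_j$, so coordinate $j$ is counted by both $f_\ba(\bx)$ and $g_\ba(\by)$. If $x_j>y_j$, then exactly one of $a_j>x_j$ and $a_j<y_j$ holds, so it is counted once. Therefore
\[
f_\ba(\bx)+g_\ba(\by)=m+W(\bx,\by)\ge m+k.
\]
Now take $\bx'\in U(\ba,\bx)$ and $\by'\in V(\ba,\by)$. The sets $\{j:x_j'<a_j\}$ and $\{j:y_j'>a_j\}$ are subsets of $[m]$ whose sizes sum to at least $m+k$. They have at least $k$ common elements, and $x_j'<y_j'$ for each of these.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:level}]
Each of $f_\ba$ and $g_\ba$ takes at most $m+1$ values. The set $\{\bx:F(\ba,\bx)<\delta\}$ is thus a union of at most $m+1$ level sets, each of measure less than $\delta$, and likewise for $G$. Similarly, $\{(\bx,\by):F(\ba,\bx)G(\ba',\by)<\delta\}$ is a union of at most $(m+1)^2$ products of level sets, each of product measure less than $\delta$.
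\end{proof}

\subsection{Proof of Lemma~\ref{lem:wringing}}
The argument is a form of the \emph{wringing} technique of Dueck and Ahlswede from information theory~\cite{Ahl}; see also Kosut~\cite{Kos}. We pass to a product set on which the event $W(\bX,\bY)\ge k$ cannot concentrate much further.

\begin{proof}[Proof of Lemma~\ref{lem:wringing}]
For $\eta\in(0,1/4]$, put $K_\eta=(1+\eta)^2(2/\eta)^\eta$. Since $K_\eta\to1$ as $\eta\to0$, we can fix $\eta$, depending only on $\varepsilon$, such that
\begin{equation}\label{eq:eta}
\frac{K_\eta}{1-2\eta}+\ln\frac1{1-\eta}\le1+\frac\varepsilon2.
\end{equation}
Let $\mathcal W=\{W(\bX,\bY)\ge k\}$. Almost surely $W(\bX,\bY)+W(\bY,\bX)=2k-1$, so $\P(\mathcal W)=1/2$ by symmetry.

Call an event of the form $\{\bX\in R_1,\ \bY\in R_2\}$, with $R_1,R_2$ Borel, a \emph{rectangle}. The supremum of
\[
\P(\mathcal W\mid\mathcal R)\,\P(\mathcal R)^\eta
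\]
over rectangles of positive probability lies in $[1/2,1]$. Fix a rectangle $\mathcal R$ that attains this supremum up to a factor $1+\eta$. Its value is at least $1/4$, and both factors are at most $1$, so
\begin{equation}\label{eq:mass}
\P(\mathcal W\cap\mathcal R)\ge4^{-1-1/\eta}.
\end{equation}
Write $\P^*=\P(\,\cdot\mid\mathcal W\cap\mathcal R)$. For every rectangle $\mathcal R'\subseteq\mathcal R$ of positive probability, the choice of $\mathcal R$ gives
\begin{equation}\label{eq:regular}
\P^*(\mathcal R')
=\frac{\P(\mathcal W\mid\mathcal R')}{\P(\mathcal W\mid\mathcal R)}\,\P(\mathcal R'\mid\mathcal R)
\le(1+\eta)\,\P(\mathcal R'\mid\mathcal R)^{1-\eta}.
\end{equation}
The resulting bound is trivial for rectangles of probability zero.

Let $H_j$ be the distribution function of $Y_j$ conditional on $\mathcal R$. It is continuous because the marginals have no atoms. Hence
\[
\Phi_j(t)=(1-\eta)H_j(t)+\eta t
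\]
is an increasing homeomorphism of $[0,1]$. Put
\[
\Delta_j=H_j(Y_j)-H_j(X_j)+\mathbf 1_{\{X_j>Y_j\}}\in[0,1].
\]
Then, almost surely,
\begin{equation}\label{eq:compare}
D_j=(1-\eta)\Delta_j+\eta\,\ell(X_j,Y_j)\ge(1-\eta)\Delta_j.
\end{equation}

We next bound the lower tail of $\Delta_j$ under $\P^*$. Conditional on $\mathcal R$, the vectors $\bX$ and $\bY$ are independent and $H_j(Y_j)$ is uniform on $[0,1]$. Fix $t\in(0,1]$ and let $L=\lceil1/(\eta t)\rceil\le2/(\eta t)$. Partition $[0,1]$ into intervals $I_1,\dots,I_L$ of length $1/L$, and put $p_s=\P(H_j(X_j)\in I_s\mid\mathcal R)$.

If $H_j(X_j)\in I_s$ and $\Delta_j\le t$, then $H_j(Y_j)$ lies, modulo $1$, in an interval that depends only on $s$ and has length $t+1/L\le(1+\eta)t$. Thus $\mathcal R\cap\{\Delta_j\le t\}$ is covered by $L$ rectangles contained in $\mathcal R$, and the $s$th of them has conditional probability at most $(1+\eta)tp_s$. Concavity gives $\sum_sp_s^{1-\eta}\le L^\eta$, so~\eqref{eq:regular} yields
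\begin{equation}\label{eq:tail}
\P^*(\Delta_j\le t)\le(1+\eta)^2t^{1-\eta}L^\eta\le K_\eta t^{1-2\eta}.
\end{equation}
Combining~\eqref{eq:compare}, \eqref{eq:tail} and~\eqref{eq:eta}, we obtain
\[
\E^*\Bigl[\ln\frac1{D_j}\Bigr]
\le\ln\frac1{1-\eta}+\int_0^1\P^*(\Delta_j\le t)\,\frac{\mathrm dt}t
\le1+\frac\varepsilon2.
\]
The variables $\ln(1/D_j)$ are nonnegative, so Markov's inequality gives
\[
\P^*\Bigl(\sum_{j=1}^m\ln\frac1{D_j}\le(1+\varepsilon)m\Bigr)
\ge1-\frac{1+\varepsilon/2}{1+\varepsilon}\ge\frac\varepsilon4.
\]
Since $\eta\le1/4$, \eqref{eq:compare} and~\eqref{eq:tail} also give
\[
\P^*\Bigl(\min_{j\in[m]}D_j<m^{-3}\Bigr)\le mK_\eta(2m^{-3})^{1/2}\le\frac\varepsilon8
\]
once $m$ is large in terms of $\varepsilon$. Finally, $\mathcal W$ holds with $\P^*$-probability one. Hence~\eqref{eq:good} has $\P^*$-probability at least $\varepsilon/8$. By~\eqref{eq:mass}, the lemma holds with $\kappa=(\varepsilon/8)\,4^{-1-1/\eta}$.
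\end{proof}

\end{document}
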